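\documentclass[12pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\topdeg}{end}
\DeclareMathOperator{\len}{length}
\def\PP{\mathbb{P}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{A sharp Bayer--Stillman theorem for arbitrary term orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to every term order $\tau$ a condition number $\kappa(\tau)\in[1,\infty]$ and prove that $\reg S/\gin_\tau I\leq \kappa(\tau)\reg S/I$ for every homogeneous ideal $I$ when $\kappa(\tau)$ is finite. For an order given by weights $w_0>\dots>w_r$, the number $\kappa(\tau)$ is the maximum of $(w_0-w_j)/(w_{j-1}-w_j)$. The case $\kappa=1$ is the theorem of Bayer and Stillman on the reverse lexicographic order. The bound holds in any characteristic and any number of variables, and it is optimal for every value of $\kappa$. When $\kappa(\tau)=\infty$ we show that the worst-case growth is at least quadratic, and we bound its exponent in terms of $\tau$.
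\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic, and let $\tau$ be a term order on $S=k[x_0,\dots,x_r]$ with $x_0>\dots>x_r$. The Castelnuovo--Mumford regularity of the generic initial ideal $\gin_\tau I$ bounds the degrees in a Gr\"obner basis of a homogeneous ideal $I$ in generic coordinates, and it is never smaller than $\reg I$. We determine the orders for which it is at most a constant multiple of $\reg I$.

For $1\leq j\leq r$ put
\[
\kappa_j(\tau)=\inf\{\,b/a \mid a,b\in\NN,\ 0<a<b,\ \ x_{j-1}^{\,b}>_\tau x_0^{\,a}x_j^{\,b-a}\,\},
\]
with $\inf\emptyset=\infty$, and call $\kappa(\tau)=\max_j\kappa_j(\tau)$ the \emph{condition number} of $\tau$. If $\tau$ compares monomials of equal degree by real weights $w_0>\dots>w_r$, with any rule for ties, then
\[
\kappa(\tau)=\max_{1\leq j\leq r}\ \frac{w_0-w_j}{w_{j-1}-w_j}.
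\]

\begin{thm}\label{main}
Let $\kappa=\kappa(\tau)$ be finite. Every homogeneous ideal $I\subsetneq S$ satisfies
\[
\reg S/\gin_\tau I\ \leq\ \kappa\cdot\reg S/I .
\]
Moreover, if $I^{[j]}\subset k[x_0,\dots,x_j]$ is the restriction of $I$ to a general $\PP^j$, then $\gin_\tau I^{[j]}$ and $(\gin_\tau I)\cap k[x_0,\dots,x_j]$ agree in all degrees greater than $\kappa\cdot\reg S/I$.
\end{thm}

The reverse lexicographic order has $\kappa=1$. In that case the inequality is the theorem of Bayer and Stillman \cite{BS}, and Loh \cite{Loh} showed that no other order preserves the regularity of all ideals. For the other orders, the general bounds in the literature are doubly exponential in the dimension; see Hoa \cite{Hoa}. Large growth does occur for the lexicographic order, which has $\kappa=\infty$ when $r\geq2$. Using Green's partial elimination ideals \cite{Green}, Conca and Sidman \cite{CS} proved in characteristic zero that the lexicographic gin of a smooth complete intersection curve in $\PP^3$, with equations of degrees $a,b>1$ not both equal to $2$, has regularity $1+ab(a-1)(b-1)/2$.

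Theorem \ref{main} shows that such behavior is exceptional among term orders. For any order given by distinct weights, the gin of the same curve has regularity at most $1+\kappa(a+b-2)$. For random weights the loss with respect to the reverse lexicographic order is a factor $O(r^2)$, simultaneously for all ideals (Corollary \ref{applications}).

The factor $\kappa$ cannot be replaced by a smaller function of $\kappa$.

\begin{thm}\label{sharp}
Let $\kappa=\kappa(\tau)$ be finite and let $m\geq1$. Then $\tau$ extends to an order $\sigma$ with $\kappa(\sigma)=\kappa$ on a polynomial ring $\widetilde S\supseteq S$ containing a radical ideal $I$ such that
\[
\reg \widetilde S/I=m,\qquad \reg\widetilde S/\gin_\sigma I\geq\lceil\kappa m\rceil-1 .
\]
In particular the bound $\lfloor \kappa m\rfloor$ is attained whenever $\kappa m$ is not an integer.
\end{thm}

The finiteness of $\kappa(\tau)$ is also necessary for a linear bound. Write $\rho_\tau(m)$ for the maximum of $\reg S/\gin_\tau I$ over the ideals with $\reg S/I\leq m$. Note that $\kappa_1(\tau)=1$ for every $\tau$.

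\begin{thm}\label{infinite}
Suppose that $\kappa(\tau)=\infty$, and let $2\leq j_1<\dots<j_s$ be the indices with $\kappa_j(\tau)=\infty$. There is a constant $C$ such that for all $m\geq1$
\[
\binom{m+j_1}{j_1}-1\ \leq\ \rho_\tau(m)\ \leq\ C\,m^{e},\qquad e=j_1\prod_{i=1}^{s-1}(j_{i+1}-j_i+1).
\]
\end{thm}

Thus $\rho_\tau$ grows linearly if $\kappa(\tau)<\infty$, and at least quadratically otherwise. The exponent $e$ is exact when $s=1$, and by \cite{CS} it is exact for the lexicographic order in four variables in characteristic zero. We do not claim that it is always exact. Some exponential dependence on $s$ is unavoidable, even for orders that only eliminate $x_0$: we show in Proposition \ref{universal} that an arbitrary ideal occurs, up to linear forms, as a partial elimination ideal of an ideal of small regularity in generic coordinates.

The proof of the Bayer--Stillman theorem rests on the fact that a reverse lexicographic initial term does not change when a form is lifted from the hyperplane $x_r=0$. This fails for other orders. We instead move a relation on a general linear section together with the section, and truncate the resulting Taylor series. The weight of the error drops by $w_{j-1}-w_j$ with each additional degree, while regularity limits the total drop needed to $(w_0-w_{j-1})\reg S/I$. Varying a relation with the generic coordinates is also the idea behind Green's crystallization principle \cite{Green}.

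We fix notation in \S\ref{notation}. General linear sections and a filtration adapted to regularity are the subject of \S\ref{sections}. Theorem \ref{main} is proved in \S\ref{finite}, and Theorems \ref{sharp} and \ref{infinite} in \S\ref{points}.

\section{Notation and terminology}\label{notation}

Our reference for generic initial ideals and regularity is \cite[\S15.9 and \S20.5]{Eis}. For a graded module $M$ of finite length, $\topdeg M$ is the largest degree in which $M$ is non-zero, or $-\infty$ if $M=0$. We write $H^0(A)$ for the largest submodule of finite length of a graded quotient $A$ of $S$. A linear form $\ell$ is \emph{filter-regular} on $A$ if $(0:_A\ell)\subseteq H^0(A)$. We use two standard facts.

\begin{itemize}
\item[(F1)] If $\reg A\leq m$, then $H^0(A)_t=0$ for $t>m$. If moreover $\ell$ is filter-regular, then $\ell:A_t\to A_{t+1}$ is injective for $t>m$, and $\reg A/\ell A\leq m$ \cite[Proposition 20.20]{Eis}.
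\item[(F2)] A generic initial ideal $J$ is Borel-fixed. Hence $J:x_j^\infty=J:(x_0,\dots,x_j)^\infty$ for all $j$ \cite[Theorem 15.20 and Proposition 15.24]{Eis}.
\end{itemize}

To treat all term orders at once, we let weights take values in $\Gamma=\QQ^{r+1}$. The order $\tau$ on exponent vectors makes $\Gamma$ a totally ordered $\QQ$-vector space. From now on $w(u)\in\Gamma$ denotes the exponent vector of the monomial $u$, and
\[
w_j=w(x_j),\qquad \delta_j=w_{j-1}-w_j>0 .
\]
For $q\in\QQ$, the definition of $\kappa_j=\kappa_j(\tau)$ gives
\begin{equation}\label{kappa}
q>\kappa_j\ \Rightarrow\ w_0-w_j<q\delta_j,\qquad\quad q<\kappa_j\ \Rightarrow\ w_0-w_j>q\delta_j .
\end{equation}

Let $S^{[j]}=k[x_0,\dots,x_j]$, and let $\pi_j:S\to S^{[j]}$ set the other variables equal to zero. We put
\[
I^{[j]}=\pi_j(I),\qquad J^{[j]}=\ini_\tau I^{[j]},\qquad J=J^{[r]}.
\]
We say that $I$ is in \emph{generic coordinates} when it has been replaced by $gI$, with $g$ in a sufficiently small dense open subset of $\GL_{r+1}(k)$. Then $x_j$ is filter-regular on $S^{[j]}/I^{[j]}$ for every $j$, and the ideals $J^{[j]}$ do not depend on $g$. Composing $g$ with a general element of $\GL_{j+1}(k)$ therefore changes none of them. Consequently $J^{[j]}=\gin_\tau I^{[j]}$, and a statement about these monomial ideals that is proved for $I$ may also be applied to $I^{[j]}$.

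\section{General linear sections}\label{sections}

Throughout this section $I\subsetneq S$ is in generic coordinates, $A=S/I$, and $m\geq\reg A$ is an integer.

\subsection{Moving a relation with the section}
Fix $j<r$ and write $z=(x_{j+1},\dots,x_r)$. For $s=(s_{j+1},\dots,s_r)\in k^{r-j}$, let $a_s$ be the automorphism of $S$ that fixes $S^{[j]}$ and sends $x_l$ to $x_l+s_lx_j$ for $l>j$.

\begin{lem}\label{move}
Let $V_1(I),\dots,V_p(I)\subseteq S_t$ be built from graded pieces of $I$ and fixed subspaces by finitely many sums, intersections and multiplications by fixed monomials. Assume that $V_i(a_sI)=a_sV_i(I)$ for all $s$ and all ideals $I$. Then the following holds in generic coordinates. If $f_i\in V_i(I)$ and $\sum_i\pi_j(f_i)=0$, then there are $f_{i,\alpha}\in V_i(I)$ for $\alpha\in\NN^{r-j}$, almost all zero, such that $f_{i,0}=f_i$ and
\[
\sum_{i,\alpha}x_j^{-|\alpha|}z^\alpha f_{i,\alpha}=0\quad\text{in } S[x_j^{-1}].
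\]
\end{lem}

\begin{proof}
Consider the linear maps
\[
\Psi_s:\bigoplus_iV_i(I)\to S^{[j]}_t,\qquad (f_i)\mapsto\sum_i\pi_j(a_sf_i),
\]
which depend polynomially on $s$. The image of $\Psi_s$ is $\sum_i\pi_jV_i(a_sI)$. The function $g\mapsto\dim\sum_i\pi_jV_i(gI)$ is constructible, hence constant on a dense open subset of $\GL_{r+1}(k)$. So in generic coordinates $\Psi_s$ has constant rank near $s=0$, and its kernels form a vector bundle there.

Extend $(f_i)$ to a local section of this bundle, and clear denominators with a polynomial that has value $1$ at $0$. We obtain a polynomial section $(\sum_\alpha s^\alpha f_{i,\alpha})_i$, that is, an identity $\sum_{i,\alpha} s^\alpha\pi_j(a_sf_{i,\alpha})=0$ in $S^{[j]}[s]$. Now substitute $s_l=x_l/x_j$. This turns $\pi_j(a_sf)$ into $f$ for every $f\in S$.
\end{proof}

In bounded degree there are only finitely many subspaces spanned by monomials. Each argument below will therefore use only finitely many of the open conditions imposed by Lemma \ref{move}.

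We first compare $J$ with the gin of a hyperplane section. Write $S'=S^{[r-1]}$ and $J'=J^{[r-1]}$, and let $J_*\subseteq S'$ be obtained from $J$ by setting $x_r=1$. By (F2), $J_*S$ is the saturation of $J$.

\begin{prop}\label{hyperplane}
For every term order, $J'$ and $J_*$ have the same saturation $P\subseteq S'$. The modules of finite length
\[
\Lambda=J_*S/J=H^0(S/J),\qquad \Lambda'=P/J'=H^0(S'/J'),\qquad L=P/J_*
\]
have the following properties.
\begin{enumerate}
\item $\reg S/J\leq\max\{m,\ \reg S'/J',\ \topdeg L\}$.
\item $\len L\leq\len\Lambda'$, and $\dim\Lambda_t\leq\len\Lambda'$ for all $t$.
\item If $\kappa_r<\infty$, then $\topdeg L\leq\kappa_r\cdot\topdeg\Lambda'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u$ be a minimal generator of $J'$, of degree $t$, and choose $f_1\in I_t$ such that $\pi_{r-1}(f_1)$ has initial term $u$. Apply Lemma \ref{move} with $j=r-1$, with $V_1=I_t$, with $V_2$ the span of the monomials $v\leq u$ of $S'_t$, and with $f_2=-\pi_{r-1}(f_1)$. For large $M$ the form $\sum_\alpha x_{r-1}^{M-\alpha}x_r^\alpha f_{2,\alpha}$ lies in $I$, and its initial monomial is $x_{r-1}^Mu$. By (F2) it follows that $J'_t\subseteq J\cap S'\subseteq J_*$ for $t\gg0$. The Hilbert polynomials of $S'/J'$ and $S'/J_*$ are both equal to the first difference of that of $A$. Hence $J'$ and $J_*$ agree in large degrees.

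Computing $\dim A_t-\dim A_{t-1}$ once from multiplication by $x_r$ on $A$ and once from $J$, we find
\[
\dim\Lambda_t-\dim\Lambda_{t-1}=\dim\Lambda'_t-\dim L_t-\dim(0:_Ax_r)_{t-1}.
\]
Summing over all degrees, or over the degrees up to $t$, gives (2). If $\Lambda\neq0$ and $t-1=\topdeg\Lambda$, the left side is negative, so $L_t\neq0$ or $t-1\leq m$. Thus $\topdeg\Lambda\leq\max\{m,\topdeg L\}$. The successive quotients of $J\subseteq J_*S\subseteq PS\subseteq S$ are $\Lambda$, $L[x_r]$ and $(S'/P)[x_r]$. Since $\reg S'/P\leq\reg S'/J'$, we obtain (1).

For (3), let $v\in P\setminus J_*$ be a monomial of degree $t$. If $v\notin J'$, then $t\leq\topdeg\Lambda'$. Suppose $v\in J'$. By Nakayama's lemma, $A$ is spanned by the monomials $ux_r^i$ with $u\in S'\setminus J'$. Expressing $v$ in terms of them gives an element of $I$ in which $v$ occurs. Its initial monomial lies in $J\subseteq J_*S\subseteq PS$. So that monomial is not $v$, and it has the form $ux_r^{t-d}$ with $u\in P\setminus J'$ of degree $d\leq\topdeg\Lambda'$. Then
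\[
x_{r-1}^t\leq v<ux_r^{t-d}\leq x_0^dx_r^{t-d}.
\]
Hence $t\delta_r<d(w_0-w_r)$, and $t\leq\kappa_rd$ by \eqref{kappa}.
\end{proof}

Ideals with the same saturation have the same dehomogenization. Iterating the first assertion, we get:

\begin{cor}\label{dehom}
For $1\leq j\leq r$, setting $x_j=\dots=x_r=1$ in $J$ gives the same ideal of $S^{[j-1]}$ as setting $x_j=1$ in $J^{[j]}$.
\end{cor}

\subsection{A filtration adapted to regularity}\label{tail}
Give the variables weights $\omega_0\geq\dots\geq\omega_r$ in $\Gamma$. Let $F_\theta\subseteq S$ be the span of the monomials of $\omega$-weight at most $\theta$, and put
\[
G_\eta=S_m\cdot F_\eta,\qquad G_{-\infty}=0 .
\]
Thus $G$ disregards the $m$ heaviest factors of a monomial. We shall see that, modulo $I$, it behaves well under division by variables. The next lemma is a form of the regularity criterion of \cite{BS}, familiar from the theory of Pommaret bases. We include the proof because we need the statement on weights.

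\begin{lem}\label{basis}
There is a decomposition $A_m=U_0\oplus\dots\oplus U_{r+1}$ such that multiplication
\[
\bigoplus_{l=0}^{r+1}k[x_l,\dots,x_r]\otimes_k U_l\longrightarrow A_{\geq m}
\]
is bijective, the last summand being $U_{r+1}$. An element of $A_{\geq m}$ lies in the image of $G_\eta$ if and only if every monomial $v$ in its expansion $\sum v\otimes e_v$ has $\omega$-weight at most $\eta$.
\end{lem}

\begin{proof}
Let $A^{[l]}=S^{[l]}/I^{[l]}$, and for $0\leq l\leq r$ let
\[
Z_l=\{e\in A_m\mid x_le=0\text{ in }A^{[l]}\}.
\]
Put $Z_{-1}=A_m$ and $Z_{r+1}=0$. An element $e\in Z_l$ maps into $H^0(A^{[l]})$, which vanishes in degree $m+1$. Hence $S_1e\subseteq(x_{l+1},\dots,x_r)A$, and in particular $Z_l\subseteq Z_{l-1}$. Choose $U_l$ with $Z_{l-1}=U_l\oplus Z_l$.

Let $e\in U_l$, and let $v$ be a monomial divisible by some $x_a$ with $a<l$. Then $ve$ is a sum of products $(vx_b/x_a)e'$ with $b\geq l$ and $e'\in A_m$. This rewriting lowers $v$ in the term order and does not raise its $\omega$-weight. It proves surjectivity, and it will prove the last assertion once injectivity is known.

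Suppose that $\sum v\otimes e_v\neq0$ lies in the kernel, necessarily in a degree greater than $m$. Let $v=x_a^{\alpha_a}\cdots x_r^{\alpha_r}$, with $\alpha_a>0$, be the largest monomial in the reverse lexicographic order with $e_v\neq0$. Then $e_v\in U_0\oplus\dots\oplus U_a$, so $e_v\notin Z_a$. For $l=r,\dots,a+1$ in turn, every surviving monomial in the relation is divisible by $x_l^{\alpha_l}$; cancel this factor and pass from $A^{[l]}$ to $A^{[l-1]}$. We are left with $x_a^{\alpha_a}e_v=0$ in $A^{[a]}$, and cancelling again gives $x_ae_v=0$. All the cancellations are allowed by (F1), because the degree stays above $m$. This contradicts $e_v\notin Z_a$.
\end{proof}

\begin{lem}\label{divide}
Let $f\in S_t$ with $t>m$, and suppose that $x_j^Mf\in I+G_{\eta+M\omega_j}$. Assume that $j=r$, or that $j<r$ and $\eta\geq(t-m)\omega_{j+1}$. Then $f\in I+G_\eta$.
\end{lem}

\begin{proof}
Write the class of $f$ as $f_1+f_2$, where $f_1$ collects the summands with $l\leq j$ in Lemma \ref{basis}. If $j=r$, then $f_2=0$ because $t>m$. If $j<r$, the monomials in the expansion of $f_2$ have weight at most $(t-m)\omega_{j+1}\leq\eta$. In both cases $f_2$ is in the image of $G_\eta$, so $x_j^Mf_1$ is in the image of $G_{\eta+M\omega_j}$. The expansion of $x_j^Mf_1$ is obtained from that of $f_1$ by multiplying each monomial by $x_j^M$. Hence $f_1$ is in the image of $G_\eta$ as well.
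\end{proof}

\section{Gins for orders of finite condition number}\label{finite}

Let $\kappa=\kappa(\tau)<\infty$, let $I$ be in generic coordinates, and put $m=\reg S/I$. Choose a rational number $q>\kappa$ with $\lfloor qm\rfloor=\lfloor\kappa m\rfloor$, and call this integer $D$. Until the proof of Theorem \ref{main}, the letter $t$ denotes an integer with $m\leq t\leq D+1$.

We write $F^j_\theta$ and $G^j_\eta$ for the filtrations of \S\ref{tail} attached to the weights
\[
(w_0,\dots,w_{j-1},w_j,w_j,\dots,w_j).
\]
They are preserved by the automorphisms $a_s$ that belong to the index $j$. We have $F^j_\theta\subseteq F^{j+1}_\theta$ and $G^j_\eta\subseteq G^{j+1}_\eta$, and both inclusions become equalities after applying $\pi_j$.

The error that we allow in degree $t$ is measured by
\[
\beta_j(t,\theta)=\theta-mw_0+\max\{qm-t,0\}\,\varepsilon_j,\qquad\text{where }\ \varepsilon_j=\frac{w_0-w_j}{q-1}.
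\]
We have $0\leq\varepsilon_j\leq\varepsilon_{j+1}$, so $\beta_j\leq\beta_{j+1}$. By \eqref{kappa} we have $\varepsilon_j<\delta_{j+1}$. Directly from the definition,
\begin{gather}
\beta_j(m,\theta)=\theta-mw_j,\label{b1}\\
\beta_j(t,\theta)\ \leq\ \beta_j(t-N,\theta-Nw_j)+Nw_j\ \leq\ \beta_j(t,\theta)+N\varepsilon_j\quad (N\geq 0).\label{b2}
\end{gather}
If $j<r$, $t>m$ and $\theta\geq tw_j$, then these formulas with $N=t-m$ give
\begin{equation}\label{b3}
\beta_j(t,\theta)\geq(t-m)(w_j-\varepsilon_j)>(t-m)w_{j+1}.
\end{equation}

For $\theta\in\Gamma$ and $\eta\in\Gamma\cup\{-\infty\}$ we consider approximate relations on the linear section and on the whole space:
\begin{align*}
R_j(t,\theta,\eta)&=S^{[j]}_t\cap F^j_\theta\cap\bigl(I^{[j]}+\pi_jG^j_\eta\bigr),\\
E_j(t,\theta,\eta)&=S_t\cap F^j_\theta\cap\bigl(I+G^j_{\max\{\eta,\,\beta_j(t,\theta)\}}\bigr).
\end{align*}
We will show by induction on $j$ that for all $t$, $\theta$ and $\eta$
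\begin{equation*}
R_j(t,\theta,\eta)\ \subseteq\ \sum_{N=0}^{t-m}x_j^N\,\pi_jE_j(t-N,\ \theta-Nw_j,\ \eta-Nw_j).\tag{$\mathrm H_j$}
\end{equation*}
The Taylor series is truncated in the following lemma.

\begin{lem}\label{lift}
Assume $(\mathrm H_j)$ for some $j<r$. Let $t>m$ and $f\in R_j(t,\theta,\eta)$. Then there are $\eta'<\beta_j(t,\theta)$ and $\tilde f\in S_t\cap F^{j+1}_\theta$ such that
\[
\pi_j(\tilde f)=f\qquad\text{and}\qquad\tilde f\in I+G^{j+1}_{\max\{\eta,\eta'\}}.
\]
\end{lem}

\begin{proof}
We may assume $f\neq0$, so that $\theta\geq tw_j$. Put
\[
\eta'=\max\{\beta_j(t,\theta)-\delta_{j+1},\ (t-m)w_{j+1}\},\qquad\xi=\max\{\eta,\eta'\}.
\]
Then $\eta'<\beta_j(t,\theta)$ by \eqref{b3}. Let $E^N=E_j(t-N,\theta-Nw_j,\eta-Nw_j)$. By $(\mathrm H_j)$ and the definition of $R_j$ we can write
\[
f=\sum_N\pi_j(x_j^Nf_N)=\pi_j(h)+p
\]
with $f_N\in E^N$, $h\in I_t$ and $p\in(\pi_jG^j_\eta)_t$. The spaces $x_j^NE^N$, $I_t$ and $(\pi_jG^j_\eta)_t$ satisfy the hypothesis of Lemma \ref{move}. So there is an identity
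\begin{equation}\label{taylor}
\sum_{N,\alpha}x_j^{N-|\alpha|}z^\alpha f_{N,\alpha}=\sum_\alpha x_j^{-|\alpha|}z^\alpha(h_\alpha+p_\alpha)
\end{equation}
with $f_{N,\alpha}\in E^N$, $f_{N,0}=f_N$, $h_\alpha\in I$ and $p_\alpha\in G^j_\eta$. Define
\[
\tilde f=\sum_N\sum_{|\alpha|\leq N}x_j^{N-|\alpha|}z^\alpha f_{N,\alpha}\in S_t .
\]
Clearly $\pi_j(\tilde f)=f$. For the weights that define $F^{j+1}$, the monomial $x_j^{n-|\alpha|}z^\alpha$ has weight $nw_j-|\alpha|\delta_{j+1}$. Hence $\tilde f\in F^{j+1}_\theta$.

Multiply \eqref{taylor} by $x_j^M$ with $M$ large. The right side then lies in $I+G^{j+1}_{\eta+Mw_j}$. A term on the left with $|\alpha|\geq N+1$ lies in $I+G^{j+1}_{\zeta+Mw_j}$, where
\[
\zeta=\max\{\eta,\ \beta_j(t-N,\theta-Nw_j)+Nw_j\}-(N+1)\delta_{j+1}.
\]
By \eqref{b2} and $\varepsilon_j<\delta_{j+1}$ we have $\zeta\leq\xi$. Therefore $x_j^M\tilde f\in I+G^{j+1}_{\xi+Mw_j}$. Since $\xi\geq(t-m)w_{j+1}$, Lemma \ref{divide} gives $\tilde f\in I+G^{j+1}_\xi$.
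\end{proof}

\begin{prop}\label{H}
The inclusion $(\mathrm H_j)$ holds for $0\leq j\leq r$.
\end{prop}

\begin{proof}
If $S^{[j]}_m\cap F^j_\theta\neq0$, then $\theta\geq mw_j$, so $\beta_j(m,\theta)\geq0$ by \eqref{b1}. As $G^j_0\supseteq S_m$, it follows that
\begin{equation}\label{base}
S^{[j]}_m\cap F^j_\theta\subseteq E_j(m,\theta,\eta)\qquad\text{for all } j,\ \theta,\ \eta .
\end{equation}
This settles the case $t=m$. It also proves $(\mathrm H_0)$, since $x_0^t=x_0^{t-m}x_0^m$.

Now let $j\geq1$ and $t>m$. Assume $(\mathrm H_{j-1})$, and assume $(\mathrm H_j)$ in degree $t-1$. Let $f\in R_j(t,\theta,\eta)$. Then $\pi_{j-1}(f)\in R_{j-1}(t,\theta,\eta)$. Because $\beta_{j-1}\leq\beta_j$, Lemma \ref{lift} gives $\tilde f\in E_j(t,\theta,\eta)$ with $\pi_{j-1}(\tilde f)=\pi_{j-1}(f)$. Put $\eta_1=\max\{\eta,\beta_j(t,\theta)\}$. We have
\[
f-\pi_j(\tilde f)=x_jb\ \in\ I^{[j]}+\pi_jG^j_{\eta_1}\qquad\text{for some } b\in S^{[j]}_{t-1}\cap F^j_{\theta-w_j}.
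\]
It remains to show that $x_jb$ lies in the right side of $(\mathrm H_j)$. If $t-1=m$, this follows from \eqref{base}. If $t-1>m$, apply Lemma \ref{divide} to the ring $S^{[j]}/I^{[j]}$, whose regularity is at most $m$ and whose last variable is $x_j$. It gives $b\in R_j(t-1,\theta-w_j,\eta_1-w_j)$. By induction
\[
x_jb\in\sum_{N=1}^{t-m}x_j^N\,\pi_jE_j(t-N,\ \theta-Nw_j,\ \eta_1-Nw_j).
\]
By the first inequality in \eqref{b2}, these spaces do not change when $\eta_1$ is replaced by $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the notation of Proposition \ref{hyperplane}. We first show that $J'_{D+1}\subseteq J$. Let $u\in J'$ be a monomial of degree $t=D+1$, put $\theta=w(u)$, and choose $f\in I^{[r-1]}_t$ with initial term $u$. Then $f\in R_{r-1}(t,\theta,-\infty)$. Since $t>qm$, we have $\beta_{r-1}(t,\theta)=\theta-mw_0$. Proposition \ref{H} and Lemma \ref{lift} give forms $\tilde f\in F^r_\theta$ and $p\in G^r_{\eta'}$ of degree $t$ with
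\[
\pi_{r-1}(\tilde f)=f,\qquad\tilde f-p\in I,\qquad\eta'<\theta-mw_0 .
\]
The monomial $u$ occurs in $\tilde f$, and no larger one does. Every monomial $v$ of $p$ satisfies $w(v)\leq mw_0+\eta'<\theta$. Hence $u$ is the initial term of $\tilde f-p$, and $u\in J$.

We conclude by induction on $r$. In one variable every homogeneous ideal equals its gin. Restricting $\tau$ to $S'$ does not increase the condition number, so by (F1) and induction $\reg S'/J'\leq D$. Thus $J'$ is generated in degrees at most $D+1$ and agrees with $P$ in degrees greater than $D$. For every $n>D$ we obtain
\[
P_n=J'_n\subseteq(J\cap S')_n\subseteq(J_*)_n\subseteq P_n .
\]
So $\topdeg L\leq D$, and Proposition \ref{hyperplane}(1) gives $\reg S/J\leq D$. The same chain shows that $J'$ and $J\cap S'$ agree in degrees greater than $D$. The second assertion of the theorem follows by induction.
\end{proof}

Known bounds for regularity now become bounds for Gr\"obner bases.

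\begin{cor}\label{applications}
\begin{enumerate}
\item Let $\tau$ be given by $r+1$ independent uniform weights in $[0,1]$, arranged in decreasing order. With probability at least $1-\epsilon$, every homogeneous ideal $I\subsetneq S$ satisfies
\[
\reg S/\gin_\tau I\leq\epsilon^{-1}r(r+1)\reg S/I .
\]
\item In characteristic zero, let $X\subset\PP^r$ be a smooth variety of codimension $c$, cut out as a scheme by forms of degree at most $d$. If $\kappa(\tau)<\infty$, then $\gin_\tau I_X$ is generated in degrees at most $1+\kappa(\tau)\,c\,(d-1)$.
\item If $\kappa(\tau)<\infty$, then for every homogeneous ideal $I$ the regularity of $\gin_\tau(I^n)$ is bounded by a linear function of $n$.
\end{enumerate}
\end{cor}

\begin{proof}
The probability that some two weights differ by less than $\epsilon/(r(r+1))$ is at most $\epsilon$, which gives (1). In (2) we have $\reg S/I_X\leq c(d-1)$ by \cite{BEL}. For (3), $\reg I^n$ is eventually linear in $n$ by \cite{CHT} and \cite{Kod}.
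\end{proof}

Linear bounds for the regularity of initial ideals of powers were first studied by Herzog, Hoa and Trung \cite{HHT}.

\section{Gins of points and elimination orders}\label{points}

Our lower bounds come from cones over points. The first step of the next proof is the observation behind the theorem of Conca and Sidman that gins of generic points are segments \cite[Theorem 1.2]{CS}.

\begin{lem}\label{cone}
Let $1\leq j\leq r$, let $Z$ be a set of $\binom{m+j}{j}$ general points of $\PP^j$, and let $I=I_ZS$, so that $I$ is radical and $\reg S/I=m$. Suppose that at most $\binom{m+j}{j}$ monomials $v\in S^{[j]}_c$ satisfy $v\leq x_{j-1}^c$. Then $\reg S/\gin_\tau I\geq c$.
\end{lem}

\begin{proof}
After a generic change of coordinates in $S$, the ideal $I^{[j]}$ defines a general translate of $Z$. Any $n\leq|Z|$ given monomials of the same degree are linearly independent on general points. So the monomials $v\leq x_{j-1}^c$ of $S^{[j]}_c$ are independent modulo $I^{[j]}$. They remain so after multiplication by $x_j^N$, which is a non-zero-divisor.

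A monomial of $S^{[j]}_{c+N}$ that is at most $x_{j-1}^cx_j^N$ is divisible by $x_j^N$. Hence $x_{j-1}^cx_j^N\notin J^{[j]}$ for all $N$. On the other hand, $J^{[j]}$ is Borel-fixed of codimension $j$, so it contains a power of $x_{j-1}$. By Corollary \ref{dehom}, the ideal obtained from $J$ by setting $x_j=\dots=x_r=1$ has a minimal generator $x_{j-1}^{n}$ with $n>c$. Therefore $J$ has a minimal generator of degree greater than $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\widetilde S=k[y_1,\dots,y_n,x_0,\dots,x_r]$. Define $\sigma$ by comparing the images of two monomials under $y_i\mapsto x_0$ with $\tau$, and breaking ties by the reverse lexicographic order. On $y_1,\dots,y_n,x_0$ the order $\sigma$ is reverse lexicographic. So the numbers $\kappa_i(\sigma)$ are $1,\dots,1,\kappa_1(\tau),\dots,\kappa_r(\tau)$, and $\kappa(\sigma)=\kappa$.

Choose $j$ with $\kappa_j(\tau)=\kappa$, and let $c=\lceil\kappa m\rceil-1$. By \eqref{kappa} we have $m(w_0-w_j)>c\delta_j$. Consequently a monomial of degree $c$ in $y_1,\dots,y_n,x_0,\dots,x_j$ that is at most $x_{j-1}^c$ has degree less than $m$ in the $y_i$. The number of such monomials is $O(n^{m-1})$ as $n\to\infty$, whereas $\binom{m+n+j}{n+j}\geq n^m/m!$. For large $n$, Lemma \ref{cone} applies to general points of $\PP^{n+j}$.
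\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Let $j=j_1$. We claim that a monomial $v\leq x_{j-1}^c$ of $S^{[j]}_c$ involves only $x_{j-1}$ and $x_j$. Otherwise $x_{j-2}x_j^{c-1}\leq x_{j-1}^c$, so $\delta_{j-1}<c\delta_j$. For rational $q>\kappa_{j-1}$ we would get
\[
w_0-w_j<q\delta_{j-1}+\delta_j<(qc+1)\delta_j,
\]
contradicting $\kappa_j=\infty$. Thus there are exactly $c+1$ such monomials, and Lemma \ref{cone} with $c=\binom{m+j}{j}-1$ gives the lower bound.

For the upper bound let $I$ be in generic coordinates with $\reg S/I\leq m$, and put
\[
D_j=\max\{m,\ \reg S^{[j]}/J^{[j]}\},\qquad\lambda_j=\len H^0(S^{[j]}/J^{[j]}).
\]
Then $D_0=m$ and $\lambda_0\leq m+1$. Apply Proposition \ref{hyperplane} to $I^{[j]}$. The ideal $P$, and hence the module $L$, is generated in degrees at most $D_{j-1}+1$. So $\topdeg L\leq D_{j-1}+\len L$, and we obtain
\[
\lambda_j\leq(D_j+1)\lambda_{j-1},\qquad D_j\leq D_{j-1}+\lambda_{j-1},\qquad D_j\leq\kappa_jD_{j-1}.
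\]
It follows that $D_j=O(m)$ for $j<j_1$ and $\lambda_{j_1-1}=O(m^{j_1})$. Put $j_{s+1}=r+1$. If $D_{j_i-1}$ and $\lambda_{j_i-1}$ are $O(m^a)$, then $D_j=O(m^a)$ for $j_i\leq j<j_{i+1}$, and $\lambda_{j_{i+1}-1}=O(m^{a(j_{i+1}-j_i+1)})$. All the constants depend only on $\tau$, and induction on $i$ gives $D_r=O(m^e)$.
\end{proof}

Finally we show that generic coordinates do not make elimination cheap. Let $\overline S=k[x_1,\dots,x_r]$. The partial elimination ideal $K_p(I)\subseteq\overline S$ consists of the coefficients of $x_0^p$ in the elements of $I$ of $x_0$-degree at most $p$. If $\tau$ compares monomials of equal degree first by their $x_0$-degree, then $\ini_\tau I=\bigoplus_px_0^p\ini_\tau K_p(I)$; see \cite[\S6]{Green} or \cite[Lemma 3.2]{CS}.

\begin{prop}\label{universal}
Let $\mathfrak a\subset T=k[z_1,\dots,z_n]$ be generated by non-zero forms $f_1,\dots,f_p$ of degrees between $1$ and $m$, where $p\geq3$. In $S=T[y_1,\dots,y_p]$ let
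\[
I=(y_iy_l\mid i\neq l)+(y_1f_1,\dots,y_pf_p).
\]
Then $\reg S/I\leq m$, and in generic coordinates $\overline S/K_1(I)\cong T/\mathfrak a$. If $\tau$ compares monomials of equal degree first by their $x_0$-degree, then $\reg S/\gin_\tau I\geq\reg\mathfrak a$.
\end{prop}

\begin{proof}
Let $A=S/I$. The exact sequence
\[
0\to\bigoplus_i\bigl(T[y_i]/(f_i)\bigr)(-1)\to A\to T\to0
\]
gives $\reg A\leq m$. In generic coordinates, $\overline S$ is generated by the linear forms vanishing at a general point. Rescaling the $y_i$ preserves $I$, so we may assume that these forms are spanned by $z_i'=z_i-a_iy_1$, for suitable $a_i\in k$, and by the space $Y$ spanned by the differences $y_i-y_l$. Let $T'=k[z_1',\dots,z_n']$, and let $\overline A$ be the image of $\overline S$ in $A$.

For distinct $i,l,l'$ and $d\geq2$ we have $y_i^d=(y_i-y_l)^{d-1}(y_i-y_{l'})$ in $A$, so $y_i^d\in\overline A$. As $A$ is spanned over $T'$ by the powers of the $y_i$, it follows that $A=\overline A+\overline Ay_1$ and $YA\subseteq\overline A$. The first equality shows that $A/\overline A\cong(\overline S/K_1(I))(-1)$ and $K_2(I)=\overline S$. Next,
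\[
A/YA=T'[y_1]/\bigl(y_1^2,\ y_1f_1(z'),\dots,y_1f_p(z')\bigr),
\]
and the image of $\overline A$ in this ring is $T'$. Hence $A/\overline A\cong(T/\mathfrak a)(-1)$, which identifies $\overline S/K_1(I)$.

The ring $S/\gin_\tau I$ is finite over $\overline S$, so its regularity can be computed over $\overline S$. It has $(\overline S/\ini_\tau K_1(I))(-1)$ as a direct summand. Its regularity is therefore at least $\reg T/\mathfrak a+1=\reg\mathfrak a$.
\end{proof}

\begin{ex}
Koh \cite{Koh} constructed ideals generated by $O(n)$ forms of degree at most $2$ in $O(n)$ variables that have a minimal first syzygy of degree at least $2^{2^{n-1}}$. Proposition \ref{universal} turns them into ideals with $\reg S/I\leq2$ whose gins have regularity doubly exponential in the number of variables, for every order that compares $x_0$-degrees first. For the weights $(r,r-1,\dots,0)$ the same ideals satisfy $\reg S/\gin_\tau I\leq2r$ by Theorem \ref{main}.
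\end{ex}

Theorem \ref{sharp} adds variables, and for an individual order the best constant may be smaller than $\kappa(\tau)$. For equally spaced weights the difference is at most a bounded factor.

\begin{ex}
Let $\tau$ be given by the weights $(r,r-1,\dots,0)$, so that $\kappa(\tau)=r$. A monomial $x^\alpha\leq x_{r-1}^c$ of degree $c$ satisfies $\sum_{i<r}(r-i)\alpha_i\leq c$. Comparing with the volume of a simplex, we see that there are at most $\bigl(c+\binom{r+1}{2}\bigr)^r/(r!)^2$ such monomials. Since $\binom{m+r}{r}\geq m^r/r!$, Lemma \ref{cone} and Theorem \ref{main} give
\[
\bigl\lfloor(r!)^{1/r}m\bigr\rfloor-\binom{r+1}{2}\ \leq\ \rho_\tau(m)\ \leq\ rm ,
\]
and $(r!)^{1/r}>r/3$.
\end{ex}

\end{document}
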